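\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{introthm}{Theorem}
\newtheorem{introcor}[introthm]{Corollary}
\theoremstyle{definition}
\newtheorem{introdef}[introthm]{Definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Rad}{Rad}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathrm M}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{(\mathrm T)}
\newcommand{\TL}[1]{(\mathrm T_{L^{#1}})}

\title{Property $\T$ for $p$-pseudofunction algebras\\ of locally compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
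\maketitle

\begin{abstract}
Elki\ae r and Pooya proved that Kazhdan's property $\T$ of a discrete group is equivalent to property $\TL{p}$ of its symmetrized $p$-pseudofunction algebra. For $p\ne2$, we prove this equivalence, also with the weak form of $\TL{p}$, for every second countable locally compact group $G$ that is inner amenable modulo its amenable radical. The exponent $2$ behaves differently: $C^*_r(G)$ has property $\T$ if and only if $G$ has property $\T$ or its amenable radical is not open. For every $p$, we obtain a complete characterization for Hilbert bimodules and for Lie groups. We also show that weak property $\TL{p}$ of $G$ is always equivalent to property $\T$, which answers a question of Elki\ae r and Pooya.
\end{abstract}

\section{Introduction}

Kazhdan's property $\T$ \cite{Kaz,BHV} says that almost invariant vectors in unitary representations are close to invariant ones. Bader, Furman, Gelander and Monod \cite{BFGM} studied the same condition for isometric representations on $L^p$-spaces, called property $\TL{p}$. They found that for second countable locally compact groups it does not depend on $p\in[1,\infty)$. If one only asks for some non-zero invariant vector, one obtains \emph{weak} property $\TL{p}$. Elki\ae r \cite{Elk} proved that the two versions agree for countable discrete groups.

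For operator algebras, bimodules and central vectors take the place of representations and invariant vectors. This goes back to Connes and Jones \cite{CJ} for von Neumann algebras, and to Bekka \cite{Bek06} and Ng \cite{Ng} for $C^*$-algebras. Bekka and Ng \cite{BN} showed that the full group $C^*$-algebra always detects property $\T$. They settled two cases for the reduced algebra. If $G$ is an IN group, that is, it has a compact conjugation invariant identity neighbourhood, then $C^*_r(G)$ detects property $\T$. If $G$ is non-amenable and $C^*_r(G)$ is nuclear, then $C^*_r(G)$ has property $\T$ whether or not $G$ does. (We use the terminology of \cite{EP}: our property $\T$ and weak property $\T$ are called strong property $\T$ and property $\T$ in \cite{BN}.)

Elki\ae r and Pooya \cite{EP} carried these notions over to Banach algebras. Their Theorem 2 shows in particular that $G$ has (weak) property $\TL{p}$ exactly when the universal algebra $F^*_{L^p}(G)$ does. Their Theorem 5 shows that, for discrete groups, property $\TL{p}$ is also detected by the symmetrized $p$-pseudofunction algebra $F^*_{\lambda_p}(G)$, which is the $L^p$-analogue of $C^*_r(G)$. In Remark 4.6 they give a partial result for IN groups, and they leave open whether weak $\TL{p}$ implies $\TL{p}$ for locally compact groups.

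We study here how far the theorem on $F^*_{\lambda_p}(G)$ extends. All groups are second countable and locally compact, and $\Rad(G)$ is the largest closed normal amenable subgroup of $G$. A group $H$ is \emph{inner amenable} if $L^\infty(H)$ has a conjugation invariant mean; in this sense all discrete groups are inner amenable. Since $F^*_{\lambda_p}(G)=F^*_{\lambda_{p'}}(G)$ for conjugate exponents, we take $1\le p\le2$.

\begin{introdef}
The group $G$ is \emph{$p$-admissible} in each of the following cases:
\begin{enumerate}[(i)]
\item $p=1$;
\item $1<p<2$ and $G/\Rad(G)$ is inner amenable;
\item $p=2$ and $G/\Rad(G)$ is discrete.
\end{enumerate}
\end{introdef}

Groups with open amenable radical, which include the IN groups \cite{FSW,KR}, are $p$-admissible for all $p$. Inner amenable groups are $p$-admissible for $p<2$.

\begin{introthm}[Theorem \ref{thm:main}]\label{A}
Let $1\le p\le2$, let $q\in[p,p']$ be finite, and let $G$ be $p$-admissible. Then these conditions are equivalent:
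\begin{enumerate}[(i)]
\item $G$ has property $\T$;
\item $F^*_{\lambda_p}(G)$ has property $\TL{q}$;
\item $F^*_{\lambda_p}(G)$ has weak property $\TL{q}$.
\end{enumerate}
\end{introthm}

The equivalence of (i) and (ii) for discrete $G$ and $q\in\{p,p'\}$ is the result of \cite{EP}. There, the weak property is treated only for discrete groups and for the larger class of subspaces of $L^p$-spaces.

Our second theorem shows that admissibility is the right hypothesis. It mentions \emph{absorbing} bimodules, which are those that satisfy Fell's absorption inequality (Definition \ref{def:abs}). The proof of (iii)$\Rightarrow$(i) uses only such bimodules.

\begin{introthm}[Theorem \ref{thm:converse}]\label{B}
Let $p$ and $q$ be as above, and suppose that $G$ is not $p$-admissible. If $q=2$, or if $G$ is a Lie group, then $F^*_{\lambda_p}(G)$ has property $\TL{q}$. For arbitrary $q$ and $G$, the condition defining $\TL{q}$ holds in every absorbing bimodule.
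\end{introthm}

One case is not settled: we do not know whether the word ``absorbing'' can be dropped when $q\ne2$ and $G$ is not a Lie group. For $q=2$ the two theorems give a complete answer, and in particular they finish the classification begun in \cite{BN}.

\begin{introcor}\label{C}
The algebra $C^*_r(G)$ has (weak) property $\T$ if and only if $G$ has property $\T$ or $\Rad(G)$ is not open. For $1<p<2$, the algebra $F^*_{\lambda_p}(G)$ has (weak) property $\TL{2}$ if and only if $G$ has property $\T$ or $G/\Rad(G)$ is not inner amenable.
\end{introcor}

In contrast to the theorem of \cite{BFGM}, property $\TL{p}$ of $F^*_{\lambda_p}(G)$ can depend on $p$: for the group in Example \ref{ex} it holds only at $p=2$. The next statement needs no admissibility, and its first part answers the question from \cite{EP}.

\begin{introcor}[Corollaries \ref{cor:group} and \ref{cor:weak}]\label{D}
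For $p$ and $q$ as above, weak property $\TL{q}$ is equivalent to property $\TL{q}$ for each of $G$, $F^*_{L^q}(G)$ and $F^*_{\lambda_p}(G)$.
\end{introcor}

The main difficulty in Theorem \ref{A} is that the algebras are not unital. One has to produce vectors that almost commute with a whole strictly compact set of multipliers, and such a set can involve arbitrarily distant group elements. When $\Rad(G)$ is not open, this is impossible for $p=2$. For $p<2$ we achieve it by an average over pairs of scales, which exploits the difference between $\ell^p$-sums and $\ell^2$-sums.

Section \ref{s:pre} collects notation and known results. Section \ref{s:weak} contains a Gaussian deformation of bimodules and the statement on groups in Corollary \ref{D}. Section \ref{s:inner} characterizes inner amenability of $G/\Rad(G)$. Theorems \ref{A} and \ref{B} are proved in Section \ref{s:main}.

\section{Preliminaries}\label{s:pre}

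Throughout, $1\le p\le 2$ and $q\in[p,p']$ is finite. We put $R=\Rad(G)$ and $H=G/R$, and write $g\mapsto\dot g$ for the quotient map. Lebesgue spaces are complex and are taken over $\sigma$-finite measures. Representations are isometric and strongly continuous, and almost invariance is uniform on compact sets. A \emph{density} is a non-negative function with integral one.

\subsection{Bimodules and multipliers}

Let $\A$ be a Banach algebra with a contractive approximate unit $(u_j)$. An \emph{$L^q$-bimodule} over $\A$ is an $L^q$-space with commuting contractive left and right actions, such that $u_j\xi\to\xi$ and $\xi u_j\to\xi$ for all $\xi$. The actions extend contractively to the multiplier algebra $\M(\A)$. A vector $\xi$ is \emph{central} if $a\xi=\xi a$ for all $a\in\A$. A \emph{strictly almost central net} is a net of unit vectors $\xi_i$ with $\sup_{x\in S}\|x\xi_i-\xi_ix\|\to0$ for every strictly compact $S\subset\M(\A)$.

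\begin{defn}[\cite{EP}]
The algebra $\A$ has \emph{property $\TL{q}$} if, in each $L^q$-bimodule, the distance from any strictly almost central net to the central vectors tends to zero. It has \emph{weak property $\TL{q}$} if each $L^q$-bimodule with a strictly almost central net has a non-zero central vector.
\end{defn}

A strictly compact set $S$ is bounded, and the sets $Sa$, $S\xi$ and $\xi S$ are norm compact for each $a\in\A$ and each vector $\xi$. A contractive homomorphism with dense range extends to a strictly continuous homomorphism of multiplier algebras. See \cite[Section 2]{EP}.

\subsection{Symmetrized $p$-pseudofunction algebras}

Let $\lambda_r$ and $\rho_r$ be the left and right regular representations on $L^r(G)$, where $\rho_r(g)\xi(s)=\Delta(g)^{1/r}\xi(sg)$. They are interchanged by the isometry $J_r\xi(s)=\Delta(s)^{-1/r}\xi(s^{-1})$. We abbreviate $F^*_{\lambda_p}(G)$ to $\A_p(G)$. It is the completion of $L^1(G)$ in the norm
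\[
\|f\|_{(p)}=\max\{\|\lambda_p(f)\|,\|\lambda_{p'}(f)\|\}.
\]
Thus $\A_1(G)=L^1(G)$ and $\A_2(G)=C_r^*(G)$. The map $f\mapsto\tilde f=J_1f$ extends to an isometric anti-automorphism of $\A_p(G)$ and of its multiplier algebra. Each multiplier $x$ is the strict limit of a sequence $f_j\in L^1(G)$ with $\|f_j\|_{(p)}\le\|x\|$. By the Riesz--Thorin theorem (compare \cite{SW}),
\begin{equation}\label{eq:RT}
\|\lambda_q(f)\|\le\|f\|_{(p)}\le\|\lambda_2(f)\|^\theta\|f\|_1^{1-\theta},\qquad\theta=2/p'.
\end{equation}

A bimodule over $\A_p(G)$ is the same as a pair $(\pi,\pi')$ of commuting representations of $G$ with $\|\pi(f)\|,\|\pi'(f)\|\le\|f\|_{(p)}$. Here $f\xi=\pi(f)\xi$ and $\xi f=\pi'(\tilde f)\xi$. We write $\pi\pi'$ for the representation $g\mapsto\pi(g)\pi'(g)$. Its invariant vectors are the central vectors. Strictly almost central nets are almost invariant for $\pi\pi'$, because $G\to\M(\A_p(G))$ is strictly continuous.

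\begin{defn}\label{def:abs}
An $L^q$-bimodule $(\pi,\pi')$ over $\A_p(G)$ is \emph{absorbing} if
\[
\|(\pi\otimes\tau)(f)\|\le\|f\|_{(p)}\quad\text{and}\quad\|(\pi'\otimes\tau)(f)\|\le\|f\|_{(p)}
\]
for all $f\in L^1(G)$ and all representations $\tau$ of $G$ on $L^q$-spaces. The tensor products act on the $L^q$-space of the product measure.
\end{defn}

The next lemma combines the $L^q$-version of Fell's principle \cite{Run} with the usual transference argument.

\begin{lem}\label{lem:fell}
Let $\tau$ be a representation of $G$ on a closed subspace $F$ of an $L^q$-space. View the regular representations of $H$ as representations of $G$. Then $(\lambda^H_q\otimes\tau)(f)$ and $(\rho^H_q\otimes\tau)(f)$ have norm at most $\|\lambda^G_q(f)\|$ on $L^q(H;F)$.
\end{lem}

\begin{proof}
By using $J_q$, we reduce to the left regular representation. The isometry $W\Phi(g)=\tau(g)^{-1}\Phi(g)$ of $L^q(G;F)$ conjugates $\lambda_q^G\otimes\tau$ to $\lambda_q^G\otimes1$. So $\|(\lambda^G_q\otimes\tau)(f)\|\le\|\lambda^G_q(f)\|$ by Fubini's theorem.

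Choose a Borel section $c\colon H\to G$ and an almost $R$-invariant sequence of unit vectors $u_n\in L^q(R)$. By Weil's formula, $V_n\Phi(c(h)r)=u_n(r)\Phi(h)$ defines an isometry $V_n\colon L^q(H;F)\to L^q(G;F)$. With $\alpha(g,h)=c(h)^{-1}gc(\dot g^{-1}h)\in R$, we have
\[
\|(\lambda^G_q\otimes\tau)(g)V_n\Phi-V_n(\lambda^H_q\otimes\tau)(g)\Phi\|^q
=\int_H\|\lambda^R_q(\alpha(g,h))u_n-u_n\|^q\,\|\Phi(\dot g^{-1}h)\|^q\,dh.
\]
This tends to zero by dominated convergence. Integrating against $f$ gives the claim.
\end{proof}

In particular, the quotient map induces a contraction $\A_p(G)\to\A_p(H)$ with dense range.

\subsection{Gaussian actions and the Mazur map}\label{ss:gauss}

A separable real Hilbert space $\mathcal K$ has an associated Gaussian probability space $\Omega$, with a linear map $v\mapsto\hat v$ into the real random variables such that $\mathbb E e^{i\hat v}=e^{-\|v\|^2/2}$. The span of the functions $e^{i\hat v}$ is dense in $L^q(\Omega)$ and weak$^*$ dense in $L^\infty(\Omega)$. An orthogonal representation $\kappa$ on $\mathcal K$ induces a measure preserving action with $g\cdot\hat v=\widehat{\kappa(g)v}$; see \cite[Appendix A.7]{BHV}. If $\mathcal K$ underlies a complex Hilbert space, then a constant multiple of $v\mapsto\hat v-i\,\widehat{iv}$ is a complex linear isometry into $L^q(\Omega)$. It is equivariant for every unitary representation. So Lemma \ref{lem:fell} applies to unitary representations $\tau$ on separable spaces.

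The Mazur map $\xi\mapsto\operatorname{sgn}(\xi)|\xi|^{q/2}$ is a uniform homeomorphism from the unit sphere of $L^q$ to that of $L^2$. It conjugates each representation $\pi$ on $L^q$ to a unitary representation $\pi^{(2)}$; see \cite[Section 4]{BFGM}. This operation respects commuting pairs, tensor products and complex conjugation. The representation $\pi$ has almost invariant vectors if and only if $\pi^{(2)}$ does.

\subsection{Amenability and standard forms}\label{ss:amen}

A unitary representation $\pi$ on $\mathcal H$ is \emph{amenable} if $\mathscr B(\mathcal H)$ has an $\Ad\pi$-invariant state. This holds exactly when $\pi\otimes\bar\pi$ has almost invariant vectors \cite[Theorem 5.1]{Bek90}.

By Kesten's criterion, a closed non-amenable subgroup of $G$ supports a symmetric probability measure $\mu$ with $\|\lambda_2^G(\mu)\|<1$; see \cite[Appendices F and G]{BHV}. If $\|\pi(f)\|\le\|f\|_{(p)}$ for all $f$, then \eqref{eq:RT} and an approximate unit give
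\begin{equation}\label{eq:meas}
\|\pi(\mu)\|\le\|\lambda_2(\mu)\|^\theta\qquad\text{for complex measures $\mu$ with }\|\mu\|\le1.
\end{equation}
So, if $p>1$, such a $\pi$ has no almost invariant vectors on any closed non-amenable subgroup.

We write $h\cdot w=\lambda_1(h)\rho_1(h)w$ for the conjugation action on $L^1(H)$. The group $H$ is inner amenable if and only if there are densities $w_i$ with $\|h\cdot w_i-w_i\|_1\to0$ uniformly on compact sets \cite[Proposition 1.13]{Sto}. For $1\le r<\infty$ and a density $w$,
\begin{equation}\label{eq:root}
\|\lambda_r(h)\rho_r(h)w^{1/r}-w^{1/r}\|_r^r\le\|h\cdot w-w\|_1.
\end{equation}

We use the following facts from \cite{Haa75} about the standard form $L^2(\mathcal P)$ of a von Neumann algebra $\mathcal P$. Each normal state $\phi$ is represented by a unique vector $\phi^{1/2}$ in the positive cone, and
\begin{equation}\label{eq:PS}
\|\phi^{1/2}-\psi^{1/2}\|^2\le\|\phi-\psi\|.
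\end{equation}
A continuous action $\alpha$ on $\mathcal P$ is implemented by a unitary representation $v$ with $v(g)\phi^{1/2}=(\phi\circ\alpha_g^{-1})^{1/2}$. For the group von Neumann algebra of $H$, the standard space is $L^2(H)$, the cone is the closure of $\{f*J_2\bar f:f\in C_c(H)\}$, and $\Ad\lambda_2$ is implemented by $\lambda_2\rho_2$.

\section{Weak property $\TL{q}$ for locally compact groups}\label{s:weak}

In this section we deform a bimodule so that it loses its central vectors. Twisting a measure preserving action by a circle valued cocycle is the device used for discrete groups in \cite{Elk}. We take the classical twisted Gaussian representation of an affine action, for which see \cite{AIM} and the references there.

\begin{prop}\label{prop:deform}
Suppose that $G$ does not have property $\T$. If $\A_p(G)$ has an absorbing $L^q$-bimodule with a strictly almost central net, then it has one which, in addition, contains no non-zero central vector.
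\end{prop}

\begin{proof}
By the Delorme--Guichardet theorem \cite[Theorem 2.12.4]{BHV}, some orthogonal representation $\kappa$ of $G$ on a separable space has an unbounded continuous cocycle $b$. On $L^q(\Omega)$, with $\Omega$ the Gaussian space of $\kappa$, define
\[
\sigma_k(g)F=e^{i\widehat{b(g)}/k}\,(g\cdot F),\qquad k\ge1.
\]
Then $\sigma_k(g)$ sends the exponential of $v$ to that of $\kappa(g)v+b(g)/k$, so $\sigma_k$ is a representation. Let $(\pi,\pi')$ be the given bimodule, on $L^q(X)$. Let $E_k=L^q(X\times\Omega)$ carry the pair $(\pi\otimes\sigma_k,\pi'\otimes1)$. Each $E_k$ is an absorbing $L^q$-bimodule, and hence so is their $\ell^q$-sum $E$.

Choose $g_n$ with $\|b(g_n)\|\to\infty$. For all $v$ and $w$,
\[
\mathbb E\bigl[(\sigma_k(g_n)e^{i\hat v})\,e^{-i\hat w}\bigr]
=\exp\bigl(-\tfrac12\|\kappa(g_n)v+b(g_n)/k-w\|^2\bigr)\longrightarrow0.
\]
The vectors $\xi\otimes e^{i\hat v}$ span a dense subspace of $E_k$. So, for every $\Xi\in E_k$ and $\xi'\in L^{q'}(X)$, the pairing of $(\pi\pi'\otimes\sigma_k)(g_n)\Xi$ with $\xi'\otimes e^{-i\hat w}$ tends to zero. These functionals separate the points of $E_k$. Hence $E$ has no non-zero central vector.

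Now let $S$ be a strictly compact set of contractive multipliers, and let $\zeta\in L^q(X)$ be a unit vector. Put $\delta_k(x)=\|x(\zeta\otimes1)-(x\zeta)\otimes1\|_{E_k}$. For $f\in L^1(G)$,
\[
\delta_k(f)\le\int_G|f(g)|\,\|e^{i\widehat{b(g)}/k}-1\|_q\,dg\longrightarrow0.
\]
Since $\delta_k$ is a seminorm bounded by $2\|\cdot\|$, it tends to zero uniformly on norm compact subsets of $\A_p(G)$. For $u\in\A_p(G)$ and $x\in S$, we have
\[
\delta_k(x)\le\delta_k(xu)+\delta_k(u)+2\|u\zeta-\zeta\|.
\]
The set $Su$ is norm compact, and $\|u\zeta-\zeta\|$ can be made arbitrarily small. So $\sup_{x\in S}\delta_k(x)\to0$. Also $(\zeta\otimes1)x=(\zeta x)\otimes1$. Therefore, if $\sup_{x\in S}\|x\zeta-\zeta x\|<\eps$, the same inequality holds for $\zeta\otimes1\in E_k$ when $k$ is large. Thus $E$ has a strictly almost central net.
\end{proof}

\begin{cor}\label{cor:group}
For $1\le q<\infty$, the group $G$ has weak property $\TL{q}$ if and only if it has property $\T$. These conditions are also equivalent to property $\TL{q}$, and to weak property $\TL{q}$, of $F^*_{L^q}(G)$.
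\end{cor}

\begin{proof}
Property $\T$ implies $\TL{q}$ by \cite[Theorem A]{BFGM}, and hence implies the weak version. If $G$ does not have property $\T$, apply Proposition \ref{prop:deform} to the trivial bimodule $\mathbb C$ over $\A_1(G)$. For the resulting bimodule, $\pi\pi'$ has almost invariant vectors and no non-zero invariant vector. The last assertion follows from \cite[Theorem 2]{EP}, recalled in the introduction.
\end{proof}

\section{Inner amenability modulo the amenable radical}\label{s:inner}

Our goal in this section is to turn almost invariant vectors of a bimodule into almost conjugation invariant densities on $H$ with small support. Call a unitary representation of $G$ \emph{nowhere amenable} if its restriction to each closed non-amenable subgroup is non-amenable.

\begin{lem}\label{lem:nowhere}
Let $p>1$, and let $(\pi,\pi')$ be an $L^q$-bimodule over $\A_p(G)$. If it is absorbing, or if $q=2$, then $\pi^{(2)}$ and $\pi'^{(2)}$ are nowhere amenable.
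\end{lem}

\begin{proof}
By symmetry we only consider $\pi$. In the absorbing case, \eqref{eq:meas} applies to $\pi\otimes\bar\pi$, and we conclude with the Mazur map.

For $q=2$ we use a spectral argument as in \cite{CHH}. On the given subgroup, take a symmetric probability measure $\mu$ with $c=\|\lambda_2(\mu)\|<1$. Let $\xi,\eta$ be unit vectors and put $\phi(g)=\overline{\langle\pi(g)\eta,\eta\rangle}$. Fell's principle gives $\|\lambda_2(\phi\mu^{*n})\|\le c^n$. By \eqref{eq:meas},
\[
|\langle(\pi\otimes\bar\pi)(\mu)^n(\xi\otimes\bar\eta),\xi\otimes\bar\eta\rangle|
=|\langle\pi(\phi\mu^{*n})\xi,\xi\rangle|\le c^{\theta n}.
\]
So the spectral measure of the self-adjoint operator $(\pi\otimes\bar\pi)(\mu)$ at each elementary tensor is supported in $[-c^\theta,c^\theta]$. These tensors span a dense subspace, and hence $\|(\pi\otimes\bar\pi)(\mu)\|\le c^\theta<1$.
\end{proof}

Let $\pi,\pi'$ be commuting unitary representations on $\mathcal H$, and let $(\xi_i)$ be a sequence of almost invariant unit vectors for $\pi\pi'$. In this section, limits in $i$ are taken along a fixed free ultrafilter. The state
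\[
\omega(T)=\lim_i\langle T\xi_i,\xi_i\rangle,\qquad T\in\mathscr B(\mathcal H),
\]
is invariant under $\Ad(\pi\pi')$. The next lemma is a standard use of injectivity; compare \cite{LP}.

\begin{lem}\label{lem:conn}
In this situation, if the group is connected, then $\pi$ is amenable.
\end{lem}

\begin{proof}
Every unitary representation of a connected group generates an injective von Neumann algebra \cite[Corollary 6.9]{Con}. Let $\Phi$ be a conditional expectation of $\mathscr B(\mathcal H)$ onto the algebra generated by $\pi$. Since $\Ad\pi'$ is trivial on this algebra, the state $\omega\circ\Phi$ is $\Ad\pi$-invariant.
\end{proof}

\begin{thm}\label{thm:inner}
These conditions on $G$ and $H=G/\Rad(G)$ are equivalent:
\begin{enumerate}[(i)]
\item $H$ is inner amenable;
\item $G$ has commuting nowhere amenable unitary representations $\pi,\pi'$ such that $\pi\pi'$ has almost invariant vectors;
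\item $H$ is totally disconnected, and for each compact open subgroup $K$, compact $C\subset H$ and $\eps>0$, some density $w$ supported in $K$ satisfies $\sup_{h\in C}\|h\cdot w-w\|_1<\eps$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (iii) implies (i). If (i) holds, then $(\lambda_2^H,\rho_2^H)$ satisfies (ii), by \eqref{eq:root} and Lemmas \ref{lem:fell} and \ref{lem:nowhere}.

Assume (ii), and let $\xi_i$ and $\omega$ be as above. By Lemma \ref{lem:conn}, the identity component of $G$ is amenable. It therefore lies in $R$, and $H$ is totally disconnected.

\emph{Step 1: positive definite functions on $H$.} The commutant $\mathcal P=\pi(R)'$ carries the commuting actions $\Ad\pi$ and $\Ad\pi'$ of $G$, and the first factors through $H$. Let $v$ and $v'$ be the representations of $H$ and $G$ that implement them on $L^2(\mathcal P)$. Let $\zeta_i$ be the vector in the positive cone that represents the state $T\mapsto\langle T\xi_i,\xi_i\rangle$ of $\mathcal P$. By \eqref{eq:PS}, the $\zeta_i$ are almost invariant under $g\mapsto v(\dot g)v'(g)$.

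Put $\psi_i(s)=\langle v(s)\zeta_i,\zeta_i\rangle$, and write $\psi^h(s)=\psi(h^{-1}sh)$. Since $v'$ commutes with $v$, the function $\psi_i^{\dot g}$ is the coefficient of $v$ at $v(\dot g)v'(g)\zeta_i$. Hence, in the norm of the Fourier--Stieltjes algebra $B(H)$,
\begin{equation}\label{eq:asym}
\|\psi_i^h-\psi_i\|\longrightarrow0\qquad\text{uniformly for $h$ in compact sets.}
\end{equation}
If $V$ is a coset of a compact open subgroup, then $\|1_V\|=1$ in $B(H)$. So the number $d(V)=\lim_i\|\psi_i1_V\|$ is at most $1$ and increases with $V$. By \eqref{eq:asym}, $d(hVh^{-1})=d(V)$. It follows that the set
\[
Z=\{s\in H: d(sK)=1\text{ for all compact open subgroups }K\}
\]
is conjugation invariant.

\emph{Step 2: $Z\subset\{e\}$.} Fix a compact open subgroup $K$. Its preimage $U\le G$ is open and amenable. The algebra $\mathcal Q=\pi(U)'\subset\mathcal P$ contains $\pi'(G)$. Consider the subgroup
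\[
\Lambda=\{g\in G:\omega\circ\Ad\pi'(g)=\omega\text{ on }\mathcal Q\}.
\]
It contains $U$, because $\Ad\pi(U)$ is trivial on $\mathcal Q$. So it is open and closed. Averaging $\Ad\pi$ with an invariant mean on $U$ gives a conditional expectation $\Phi\colon\mathscr B(\mathcal H)\to\mathcal Q$. The state $\omega\circ\Phi$ is $\Ad\pi'(\Lambda)$-invariant, and so $\Lambda$ is amenable.

Let $g\in G$ with $s=\dot g\in Z$. Extension by zero from $B(K)$ to $B(H)$ is contractive, so
\[
\|\psi_i1_{sK}\|\le\sup\{|\langle y\zeta_i,v(s)^*\zeta_i\rangle|:y\in v(K)'',\ \|y\|\le1\}.
\]
As $d(sK)=1$, there are contractions $y_i\in v(K)''$ with $\lim_i\|y_i\zeta_i-v(s)^*\zeta_i\|=0$. Then also $\lim_i\|y_i^*y_i\zeta_i-\zeta_i\|=0$. Each $T\in\mathcal Q$, acting on $L^2(\mathcal P)$, commutes with $v(K)$ and hence with $y_i$. Thus
\[
\omega(\pi(g)T\pi(g)^*)=\lim_i\langle Tv(s)^*\zeta_i,v(s)^*\zeta_i\rangle
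=\lim_i\langle T\zeta_i,y_i^*y_i\zeta_i\rangle=\omega(T).
\]
Apply this to $\pi'(g)T\pi'(g)^*\in\mathcal Q$ and use the $\Ad(\pi\pi')$-invariance of $\omega$. This gives $g\in\Lambda$. So the preimage of $Z$ generates a normal subgroup whose closure lies in the amenable group $\Lambda$. That closure is contained in $R$, as required.

\emph{Step 3: localization.} Let $K$, $C$ and $\eps$ be given, with $e\in C$. Only finitely many distinct subgroups $hKh^{-1}$ with $h\in C$ occur. Let $Y$ be their union minus their intersection. This set is compact and open, and does not contain $e$. By Step 2 and compactness, $Y$ is a disjoint union of left cosets $V_1,\dots,V_l$ of one open subgroup of the intersection, with $d(V_j)<1$ for all $j$.

Choose $n$ with $\sum_jd(V_j)^n<\eps$. Then choose $i$ such that $\sum_j\|\psi_i1_{V_j}\|^n<\eps$ and $n\|\psi_i^h-\psi_i\|<\eps$ for all $h\in C$. The positive definite function $\phi=\psi_i^n1_K$ satisfies, for $h\in C$,
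\[
\|\phi^h-\phi\|\le n\|\psi_i^h-\psi_i\|+\|\psi_i^n(1_{hKh^{-1}}-1_K)\|
\le\eps+\sum_j\|(\psi_i1_{V_j})^n\|<2\eps.
\]
We finish as in \cite[Proposition 3.2]{CT}. The restriction $\phi|_K$ is represented by a unit vector $\eta$ in the positive cone of $L^2(K)$. That cone lies in the cone of $L^2(H)$, so $\eta=\phi^{1/2}$. By \eqref{eq:PS}, $\|\lambda_2(h)\rho_2(h)\eta-\eta\|^2\le2\eps$ for $h\in C$. So $w=|\eta|^2$ is supported in $K$, and $\|h\cdot w-w\|_1\le2\sqrt{2\eps}$ on $C$. As $\eps$ was arbitrary, (iii) follows.
\end{proof}

\section{Property $\TL{q}$ for $F^*_{\lambda_p}(G)$}\label{s:main}

We first construct strictly almost central nets for admissible groups. We then give the obstructions to their existence, starting with $p=2$.

\subsection{Admissible groups}

Up to the end of the proof of Proposition \ref{prop:net}, assume that $1<p<2$ and that $H$ is inner amenable. By Theorem \ref{thm:inner}, $H$ has a compact open subgroup $K$. Normalize the Haar measure so that $|K|=1$.

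For $r\in[p,p']$, equip $F_r=L^r(H;L^2(H))$ with the pair $(\lambda_r\otimes\lambda_2,\rho_r\otimes\rho_2)$. By Lemma \ref{lem:fell}, applied to $H$ itself, this gives contractive actions of $\A_p(H)$. The same holds when $L^2(H)$ is replaced by a finite direct sum of copies of it. For $D\subset H$, we let $1_D$ act on $F_r$ by multiplication in the outer variable. In the next two lemmas, $x\in\M(\A_p(H))$ has norm at most one.

\begin{lem}\label{lem:local}
Let $\zeta\in F_q$ satisfy $\zeta=1_K\zeta$ and $k\zeta=\zeta k$ for all $k\in K$. If $C=KCK$ is compact, then
\[
\|1_C(x\zeta-\zeta x)\|\le|C|\max_{g\in C}\|g\zeta-\zeta g\|.
\]
\end{lem}

\begin{proof}
By strict approximation, we may assume that $x=f\in L^1(H)$. The vectors $g\zeta$ and $\zeta g$ are supported in $gK$ and $Kg$. Put $f_g(k)=1_K(k)f(gk)$. With $g$ running through representatives of the $|C|$ left cosets of $K$ in $C$, we get
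\[
1_C(f\zeta-\zeta f)=\int_Cf(s)(s\zeta-\zeta s)\,ds=\sum_g(g\zeta-\zeta g)f_g.
\]
The operator $\lambda_r(f_g)$ is the block diagonal part of $\lambda_r(g)^{-1}\lambda_r(f)$ for the partition of $H$ into right cosets of $K$. Hence $\|f_g\|_{(p)}\le\|f\|_{(p)}\le1$, and the lemma follows.
\end{proof}

\begin{lem}\label{lem:formula}
Let $K'\le K$ be an open subgroup. Let $\xi\in L^r(K)$ be a left $K'$-invariant unit vector, and let $\eta\in L^2(K')$ be a unit vector. Let $\nu$ be the measure $|\lambda_2(x)\eta|^2\,dt$, which has mass at most one. For $D=DK$,
\[
\|1_D\,x(\xi\otimes\eta)\|_{F_r}^r\le
\begin{cases}
\sum_{c\in D/K'}\nu(c)^{r/2}&\text{if }r\le2,\\[2pt]
\nu(D)&\text{if }r\ge2.
\end{cases}
\]
The first inequality is an equality when $\xi$ is a multiple of $1_{K'}$.
\end{lem}

\begin{proof}
If $\eta(g^{-1}t)\ne0$, then $g^{-1}t\in K'$, and so $\xi(g^{-1}s)=\xi(t^{-1}s)$. This gives
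\[
[x(\xi\otimes\eta)](s)(t)=\xi(t^{-1}s)\,(\lambda_2(x)\eta)(t),
\]
first for $x\in L^1(H)$ and then in general by approximation. Since $\xi$ is supported in $K$, we obtain
\[
\|1_D\,x(\xi\otimes\eta)\|^r=\int_H\Bigl(\sum_{tK'\subset D}\nu(tK')\,|\xi(t^{-1}s)|^2\Bigr)^{r/2}ds.
\]
For $r\le2$, use the subadditivity of $a\mapsto a^{r/2}$. If $\xi$ is a multiple of $1_{K'}$, the summands have disjoint supports, so equality holds. For $r\ge2$, the triangle inequality in $L^{r/2}$ gives the bound $\nu(D)^{r/2}\le\nu(D)$.
\end{proof}

\begin{prop}\label{prop:net}
If $1<p<2$ and $H$ is inner amenable, then $\A_p(G)$ has an absorbing $L^q$-bimodule with a strictly almost central net.
\end{prop}

\begin{proof}
Let $\Omega$ be the Gaussian space of $L^2(H)$, with the action of $H\times H$ induced by $\lambda_2$ and $\rho_2$. Tensoring with $\lambda_q$ and $\rho_q$ makes $L^q(H\times\Omega)$ an absorbing bimodule over $\A_p(G)$, by Lemma \ref{lem:fell}. By Section \ref{ss:gauss}, it contains $F_q$ isometrically and equivariantly. We take the $\ell^q$-sum of countably many copies. The map $\M(\A_p(G))\to\M(\A_p(H))$ is strictly continuous, so it suffices to find a strictly almost central net for $\A_p(H)$ in $\ell^q(\mathbb N;F_q)$. Fix $\eps>0$ and a strictly compact set $S$ in the unit ball of $\M(\A_p(H))$.

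\emph{Step 1: choice of scales.} We construct increasing compact symmetric sets $C_m=KC_mK$, decreasing open normal subgroups $K_m$ of $K$, and densities $w_m$. We start from $C_1=K_1=K$ and write
\[
\xi_m=w_m^{1/q},\qquad\eta_m=w_m^{1/2},\qquad\zeta_{n,m}=\xi_n\otimes\eta_m\quad(n<m).
\]
Given $C_m$ and $K_m$, we choose $w_m$, $K_{m+1}$ and $C_{m+1}$ so that:
\begin{enumerate}[(a)]
\item $w_m$ is supported in $K_m$, is locally constant, and is invariant under inversion and under conjugation by $K$;
\item conjugation by any element of $C_m$ moves each of $\xi_m\in L^q$ and $\eta_m\in L^2$ by at most $\eps/(2|C_m|)$;
\item $w_m$ is left $K_{m+1}$-invariant;
\item the parts of $x\zeta_{n,m}$ and $\zeta_{n,m}x$ outside $C_{m+1}$ have norm at most $\eps$, for all $x\in S$ and $n<m$.
\end{enumerate}
For (a) and (b), take a density from Theorem \ref{thm:inner}(iii) and approximate it by a locally constant one. Then average over conjugation by $K$ and over inversion. These averages do not increase $\sup_{h\in C_m}\|h\cdot w-w\|_1$, so (b) follows from \eqref{eq:root}. Local constancy allows (c). The compactness of $S\zeta_{n,m}$ and $\zeta_{n,m}S$ allows (d).

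Put $D_{n,m}=C_{m+1}\setminus C_n$, and let $x\in S$. By (b) and Lemma \ref{lem:local}, the part of $x\zeta_{n,m}-\zeta_{n,m}x$ in $C_n$ has norm at most $\eps$. The isometry $J_q\otimes J_2$ fixes $\zeta_{n,m}$, commutes with $1_{D_{n,m}}$, and sends $\zeta_{n,m}x$ to $\tilde x\zeta_{n,m}$. With (d), this gives
\begin{equation}\label{eq:shell}
\|x\zeta_{n,m}-\zeta_{n,m}x\|\le3\eps+\|1_{D_{n,m}}x\zeta_{n,m}\|+\|1_{D_{n,m}}\tilde x\zeta_{n,m}\|.
\end{equation}

\emph{Step 2: passage to an exponent below $2$.} In this step and the next, $x$ is any multiplier of norm at most one. If $q<2$, put $r=q$ and $\xi_n'=\xi_n$. If $q\ge2$, put $r=p$ and $\xi_n'=1_K$. In both cases $p\le r<2$. Let $\nu_m=|\lambda_2(x)\eta_m|^2\,dt$, and for $D=DK$ put
\[
\beta_m(D)=\sum_{c\in D/K_m}\nu_m(c)^{r/2}.
\]
This is additive in $D$. The equality case of Lemma \ref{lem:formula}, with $K'=K_m$, shows that $\beta_m(H)\le1$. We claim that, for $n<m$,
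\begin{equation}\label{eq:chain}
\|1_D\,x\zeta_{n,m}\|_{F_q}^q\le\|1_D\,x(\xi_n'\otimes\eta_m)\|_{F_r}^r\le\beta_m(D).
\end{equation}
The second inequality is Lemma \ref{lem:formula} with $K'=K_m$, which applies by (a) and (c). The first is trivial if $q<2$. If $q\ge2$, the lemma bounds the left side by $\nu_m(D)$. Its equality case with $K'=K$ shows that the middle term is $\sum_{c\in D/K}\nu_m(c)^{r/2}\ge\nu_m(D)$. This proves the claim.

\emph{Step 3: averaging.} Fix $N\ge1$. Let $P$ be the set of the $N2^N$ pairs $(n,m)$ with
\[
1\le n\le2^N,\qquad m=n+2^l-1,\qquad1\le l\le N.
\]
For such a pair, split $D_{n,m}$ into the two sets
\[
D'_{n,m}=C_{m+1-2^{l-1}}\setminus C_{m+1-2^l},\qquad D''_{n,m}=C_{n+2^l}\setminus C_{n+2^{l-1}}.
\]
For fixed $m$, the sets $D'_{n,m}$ are disjoint. Fewer than $2^{N+1}$ values of $m$ occur. So \eqref{eq:chain} gives
\[
\sum_P\|1_{D'_{n,m}}x\zeta_{n,m}\|^q\le2^{N+1}.
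\]
For fixed $n$, the sets $D''_{n,m}$ are disjoint. Let $m_1,\dots,m_N$ be the corresponding values of $m$, and consider
\[
\Xi=\xi_n'\otimes(\eta_{m_1},\dots,\eta_{m_N})\in L^r\bigl(H;L^2(H)^{\oplus N}\bigr),\qquad\|\Xi\|=N^{1/2}.
\]
At almost every point of $H$, the norm of $x\Xi$ dominates the norm of each of its components. Hence
\[
\sum_{l=1}^N\|1_{D''_{n,m_l}}x(\xi_n'\otimes\eta_{m_l})\|^r\le\|x\Xi\|^r\le N^{r/2}.
\]
Sum over $n$, use \eqref{eq:chain}, and add the bound for the sets $D'_{n,m}$. The result is
\begin{equation}\label{eq:average}
\frac1{|P|}\sum_P\|1_{D_{n,m}}x\zeta_{n,m}\|^q\le\frac2N+N^{r/2-1}.
\end{equation}

Finally, let $\zeta=|P|^{-1/q}\bigoplus_P\zeta_{n,m}$, a unit vector in $\ell^q(\mathbb N;F_q)$. Apply \eqref{eq:average} to $x$ and $\tilde x$. By \eqref{eq:shell} and Minkowski's inequality,
\[
\sup_{x\in S}\|x\zeta-\zeta x\|\le3\eps+2\bigl(2/N+N^{r/2-1}\bigr)^{1/q}.
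\]
Since $r<2$, this is less than $4\eps$ for large $N$.
\end{proof}

\begin{thm}\label{thm:main}
Let $1\le p\le2$, let $q\in[p,p']$ be finite, and let $G$ be $p$-admissible. Then property $\T$ of $G$, property $\TL{q}$ of $F^*_{\lambda_p}(G)$ and weak property $\TL{q}$ of $F^*_{\lambda_p}(G)$ are equivalent.
\end{thm}

\begin{proof}
The first condition implies the second as in \cite{EP}: a strictly almost central net is almost invariant for $\pi\pi'$, so it approaches the invariant vectors by \cite[Theorem A]{BFGM}. The second condition clearly implies the third.

By Proposition \ref{prop:deform}, the third implies the first as soon as some absorbing $L^q$-bimodule has a strictly almost central net. For $p=1$, take the trivial bimodule. For $1<p<2$, use Proposition \ref{prop:net}. For $p=2$, take $\ell^2(H)$, which is absorbing by Lemma \ref{lem:fell} and has the central vector $\delta_e$.
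\end{proof}

\subsection{Groups whose amenable radical is not open}

Kennedy and Raum \cite{KR} proved that $C^*_r(G)$ has a tracial state exactly when $R$ is open; the compactly generated case is due to \cite{FSW}. The vector states of a strictly almost central net may tend to zero on $C^*_r(G)$, so we need more than the absence of traces. The next lemma is a version of the boundary argument of \cite{BKKO,KR}, put in the averaging form familiar from \cite{Haa16}.

\begin{lem}\label{lem:boundary}
Let $p>1$. Let $\psi$ be a bounded continuous function on $G$ with $|\int f\psi|\le\|f\|_{(p)}$ for all $f\in L^1(G)$. Suppose that $\operatorname{Re}\psi(gsg^{-1})\ge1/2$ for all $g\in G$ and all $s$ in an open identity neighbourhood $V$. Then $V\subset R$.
\end{lem}

\begin{proof}
The Furstenberg boundary $\partial G$ is a compact $G$-space on which the orbit closure of every probability measure contains all point masses. The kernel of the action is $R$ \cite[Proposition 7]{Fur}. Suppose that $s\in V\setminus R$, and choose $z\in\partial G$ with $sz\ne z$. There are open neighbourhoods $W\subset V$ of $s$ and $O$ of $z$ with $WO\cap O=\emptyset$. Take a continuous $h\colon\partial G\to[0,1]$, supported in $O$, with $h(z)=1$.

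Every probability measure on $\partial G$ takes arbitrarily small values on the translates of $1-h$. Let $\eps>0$. By the Hahn--Banach theorem, there is a convex combination $\sum_jc_jk_j\le\eps$ of translates $k_j=g_j\cdot(1-h)$.

Let $C(\partial G)$ act on $L^2(G)$ by multiplication, through the map $t\mapsto tz$. This action is covariant for $\lambda_2$. Let $f$ be a density supported in $W$, and put $a=\lambda_2(f)$. Then $hah=0$, so $a=(1-h)a+ha(1-h)$. For the density $f'=\sum_jc_j\,\delta_{g_j}*f*\delta_{g_j^{-1}}$, the Cauchy--Schwarz inequality gives
\[
\|\lambda_2(f')\|\le2\Bigl\|\sum_jc_jk_j^2\Bigr\|^{1/2}\le2\sqrt\eps.
\]
By \eqref{eq:RT}, $1/2\le\operatorname{Re}\int f'\psi\le(2\sqrt\eps)^\theta$. This is false for small $\eps$.
\end{proof}

\begin{cor}\label{cor:weak}
For every $G$, weak property $\TL{q}$ and property $\TL{q}$ of $F^*_{\lambda_p}(G)$ are equivalent.
\end{cor}

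\begin{proof}
By Theorem \ref{thm:main}, we may assume that $p>1$ and that $R$ is not open. Suppose that an $L^q$-bimodule has a central unit vector $\xi$. Since $1<q<\infty$, its norming functional $\xi^*$ is unique, and hence invariant under $\pi\pi'$. So $\psi(s)=\xi^*(\pi(s)\xi)$ is continuous and conjugation invariant, with $\psi(e)=1$. This contradicts Lemma \ref{lem:boundary}. Thus both properties say that no $L^q$-bimodule has a strictly almost central net.
\end{proof}

\begin{lem}\label{lem:powers}
Suppose that $R$ is not open. For each positive $a\in C^*_r(G)$ and each $\eps>0$, there is a finitely supported symmetric probability measure $\mu$ on $G$ with $\|\sum_g\mu(g)\,gag^{-1}\|<\eps$.
\end{lem}

\begin{proof}
If a measure $\mu$ satisfies the inequality, then so does the symmetric measure $\check\mu*\mu$, where $\check\mu(g)=\mu(g^{-1})$. So suppose that no finitely supported probability measure satisfies it. The Hahn--Banach theorem and the Jordan decomposition give a positive functional $\phi$ with $\phi(gag^{-1})\ge\eps$ for all $g$.

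The norm is weak$^*$ lower semicontinuous. So it attains its minimum on the weak$^*$ closure of the conjugation orbit of $\phi$, say at $\psi$, and $\psi\ne0$. Every element of the orbit closure of $\psi$ has norm $\|\psi\|$. After normalization, this orbit closure is a weak$^*$ compact set of states. By Raikov's theorem \cite[Theorem C.5.6]{BHV}, the corresponding positive definite functions form a compact set for uniform convergence on compact sets. They are therefore equicontinuous at $e$. Lemma \ref{lem:boundary} now shows that $R$ is open, a contradiction.
\end{proof}

\begin{prop}\label{prop:cstar}
Suppose that $R$ is not open. There is a strictly compact set $S\subset\M(C^*_r(G))$ such that $\sup_{x\in S}\|x\xi-\xi x\|\ge1/2$ for every unit vector $\xi$ in every $L^2$-bimodule over $C^*_r(G)$.
\end{prop}

\begin{proof}
Put $\delta_n=2^{-n}/100$ and $e_0=0$. We choose a subsequence $(e_n)_{n\ge1}$ of an increasing approximate unit of positive contractions, and we write $f_n=(e_n-e_{n-1})^{1/2}$. Given $e_n$, Lemma \ref{lem:powers} provides a symmetric, finitely supported $\mu_n$ with $\|\sum_g\mu_n(g)\,ge_ng^{-1}\|\le\delta_n$. We then take $e_{n+1}$ such that $\|f_ng^{-1}(1-e_{n+1})gf_n\|\le\delta_n$ for all $g\in\operatorname{supp}\mu_n$.

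Let $S$ consist of the sums
\[
x=\sum_{n\ge1}s_nx_n,\qquad x_n=f_{n+1}g_nf_n,\qquad s_n\in\{\pm1\},\quad g_n\in\operatorname{supp}\mu_n.
\]
Since $\sum f_n^2\le1$, all partial sums are contractions. For $a\in C^*_r(G)$,
\[
\Bigl\|\sum_{n=k}^ls_nx_na\Bigr\|^2\le\|a^*(e_l-e_{k-1})a\|,\qquad
\Bigl\|\sum_{n=k}^ls_nax_n\Bigr\|^2\le\|a(e_{l+1}-e_k)a^*\|.
\]
So the series converges strictly, uniformly in the parameters $(s_n,g_n)$. Thus $S$ is a strictly continuous image of a product of finite sets, and is strictly compact.

Choose all parameters independently, with $s_n$ uniform and $g_n$ distributed according to $\mu_n$. We have $x_n^*x_n=f_ng_n^{-1}(e_{n+1}-e_n)g_nf_n$ and $x_nx_n^*\le f_{n+1}g_ne_ng_n^{-1}f_{n+1}$. Using the symmetry of $\mu_n$, we get
\[
\|\mathbb E\,x_n^*x_n-f_n^2\|\le2\delta_n,\qquad\|\mathbb E\,x_nx_n^*\|\le\delta_n.
\]
For a unit vector $\xi$ we have $\sum_n\|f_n\xi\|^2=1$. Therefore
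\[
\mathbb E\|x\xi\|^2=\sum_n\mathbb E\|x_n\xi\|^2\ge0.98,\qquad
\mathbb E\|\xi x\|^2=\sum_n\mathbb E\langle\xi x_nx_n^*,\xi\rangle\le0.01.
\]
It follows that $(\mathbb E\|x\xi-\xi x\|^2)^{1/2}\ge\sqrt{0.98}-0.1>1/2$.
\end{proof}

\subsection{Non-admissible groups}

For Lie groups we use the following fact. It is of a well-known type, but we prove it because the group involved has infinite centre.

\begin{lem}\label{lem:sl2}
Every amenable unitary representation of the universal cover $\Sigma$ of $SL_2(\mathbb R)$ has almost invariant vectors.
\end{lem}

\begin{proof}
We recall the form of the irreducible unitary representations of $\Sigma$ from \cite{Puk}. Each has an orthonormal basis $(v_m)_{m\in I}$ whose span is dense in the space of smooth vectors, where $I$ is an interval in a coset of $\mathbb Z$ in $\mathbb R$. A fixed basis $Y_0,Y_+,Y_-$ of the complexified Lie algebra acts by
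\[
Y_0v_m=mv_m,\qquad Y_+v_m=a_mv_{m+1},\qquad Y_-v_m=a_{m-1}v_{m-1}.
\]
Here $a_m\ge0$ and $a_m^2=c+(m+\frac12)^2$ for $m\in I'=I\cup(I-1)$, with $c$ a real constant. Moreover, $a_m=0$ unless both $m$ and $m+1$ lie in $I$.

Suppose that $\pi$ has no almost invariant vectors. It is weakly equivalent to a direct sum $\tau$ of irreducible representations. There is $\delta\in(0,1)$ such that $a_m^2+a_{m-1}^2\ge\delta$ in all summands and for all $m\in I$. Otherwise, since $2m=a_m^2-a_{m-1}^2$, suitable vectors $v_m$ would be almost invariant.

In each summand, let $m_0\in I'$ minimize $|m+\frac12|$, and let $m\in I'$. If $|m-m_0|=1$, then $a_m^2\ge\delta/2$. If $|m-m_0|\ge2$, then
\[
a_m^2\ge a_m^2-a_{m_0}^2=|m-m_0|\,|m+m_0+1|\ge\tfrac12(m-m_0)^2.
\]
So the formulas $Tv_m=(m-m_0)a_m^{-1}v_{m+1}$ for $m\ne m_0$, and $Tv_{m_0}=0$, define an operator of norm at most $\sqrt{2/\delta}$ on the space of $\tau$. It satisfies $Y_-T-TY_-=1$ on basis vectors. By density, $\langle Tv,Y_+v'\rangle-\langle TY_-v,v'\rangle=\langle v,v'\rangle$ for all smooth $v,v'$ in a summand.

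This says that the left invariant derivative along $Y_-$ of $g\mapsto\langle\tau(g)T\tau(g)^*v,v'\rangle$ is the constant $\langle v,v'\rangle$. Take a density $f\in C_c^\infty(\Sigma)$ and put $h=-Y_-f$. Integration by parts gives
\[
\int_\Sigma h(g)\,dg=0,\qquad\int_\Sigma h(g)\,\tau(g)T\tau(g)^*\,dg=1.
\]
The second identity persists with $\tau\otimes\bar\tau$ and $T\otimes1$ in place of $\tau$ and $T$. Evaluating it at almost invariant unit vectors would give $0=1$. So $\tau\otimes\bar\tau$ has no almost invariant vectors, and neither has $\pi\otimes\bar\pi$.
\end{proof}

\begin{thm}\label{thm:converse}
Suppose that $G$ is not $p$-admissible, and let $E$ be an $L^q$-bimodule over $F^*_{\lambda_p}(G)$. Then $E$ has no strictly almost central net in each of the following cases:
\begin{enumerate}[(i)]
\item $q=2$;
\item $E$ is absorbing;
\item $G$ is a Lie group.
\end{enumerate}
In particular, $F^*_{\lambda_p}(G)$ has property $\TL{q}$ in cases (i) and (iii).
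\end{thm}

\begin{proof}
We have $p>1$, and $R$ is not open. If $p=2$, then $q=2$ and Proposition \ref{prop:cstar} applies. Let $1<p<2$, and suppose that $E=(\pi,\pi')$ has a strictly almost central net. Then $\pi^{(2)}\pi'^{(2)}$ has almost invariant vectors. In cases (i) and (ii), Lemma \ref{lem:nowhere} and Theorem \ref{thm:inner} show that $H$ is inner amenable, contrary to the hypothesis.

In case (iii), the identity component of $G$ is open, and hence non-amenable. So the Lie algebra of $G$ contains a copy $\mathfrak s$ of $\mathfrak{sl}_2(\mathbb R)$, which integrates to a homomorphism $\iota\colon\Sigma\to G$. By Lemmas \ref{lem:conn} and \ref{lem:sl2}, $\pi^{(2)}\circ\iota$ has almost invariant vectors, and then so does $\pi\circ\iota$. Lift a discrete free subgroup of rank two in $PSL_2(\mathbb R)$ to a free subgroup $\Gamma\le\Sigma$. The adjoint action on $\mathfrak s$ shows that $\iota(\Gamma)$ is discrete and free of rank two. Thus $\pi$ has almost invariant vectors on a closed non-amenable subgroup, which contradicts \eqref{eq:meas}.
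\end{proof}

Corollary \ref{C} follows from Theorems \ref{thm:main} and \ref{thm:converse}. We end with a group for which the answer depends on the exponent. Groups of this shape appear in \cite{Suz}; see also \cite{FSW}.

\begin{ex}\label{ex}
Let $\mathbb Z/2$ act on the free group $\mathbb F_2$ by exchanging the generators, and put
\[
G=\Bigl(\bigoplus_{j\ge1}\mathbb F_2\Bigr)\rtimes\prod_{j\ge1}\mathbb Z/2,
\]
with the product as a compact open subgroup. The coordinate maps onto $\mathbb F_2\rtimes\mathbb Z/2\cong\mathbb Z*\mathbb Z/2$ separate points, and this free product has trivial amenable radical. So $\Rad(G)$ is trivial, and it is not open. Each compact subset of $G$ normalizes $\prod_{j>n}\mathbb Z/2$ for all large $n$. The normalized indicator functions of these subgroups show that $G$ is inner amenable. Finally, $G$ maps onto $\mathbb Z$, so it does not have property $\T$.

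By Corollary \ref{C}, $C^*_r(G)$ has property $\T$. By Theorem \ref{thm:main}, $F^*_{\lambda_r}(G)$ fails even weak property $\TL{r}$ for every $r\in[1,\infty)$ other than $2$.
\end{ex}

\end{document}
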